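\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{The Harbourne--Huneke containments hold in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the ideal of a fat point scheme in complex projective $N$-space and let $M$ be the irrelevant ideal. Harbourne and Huneke conjectured that $I^{(Nr)}\subset M^{r(N-1)}I^r$. We prove this containment in all degrees above a bound that depends only on $N$ and $r$. It therefore holds for every scheme that lies on no hypersurface of small degree, whatever the number and position of its points. The bound is explicit for $N=3$. We also obtain the analogous result for their question on higher symbolic powers, and a containment with a smaller power of $M$ that is valid in all degrees.
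\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Let $R=\CC[z_0,\ldots,z_N]$, where $N\geq2$, and let $M=(z_0,\ldots,z_N)$. A fat point scheme $Z=m_1p_1+\ldots+m_sp_s$ in $\PP^N$ is given by $s\geq1$ distinct points $p_i$ and positive integers $m_i$. Its ideal, and the symbolic powers of that ideal, are
\[I=I(Z)=\bigcap_{i=1}^sI(p_i)^{m_i}\,,\qquad I^{(n)}=\bigcap_{i=1}^sI(p_i)^{nm_i}\,.\]
We write $\alpha(I)$ for the least degree of a nonzero form in $I$. By the theorem of Ein--Lazarsfeld--Smith \cite{ELS} and Hochster--Huneke \cite{HoHu}, $I^{(Nr)}\subset I^r$ for all $r\geq1$. Harbourne and Huneke \cite[Conjecture 2.1]{HH} conjectured that
\begin{equation}\label{e:HH}
I^{(Nr)}\subset M^{r(N-1)}I^r\,.
\end{equation}
They also asked \cite[Section 4.2]{HH} whether, for reduced $Z$ and all $m\geq1$,
\begin{equation}\label{e:HD}
I^{(r(m+N-1))}\subset M^{r(N-1)}\big(I^{(m)}\big)^r\,.
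\end{equation}

Comparing initial degrees in \eqref{e:HH} and \eqref{e:HD} gives the inequalities conjectured by Chudnovsky and by Demailly. These inequalities were proved by H\`a and Sivakumar \cite{HS}, but they do not imply the containments. For general points, \eqref{e:HH} is proved in \cite{HH} for $N=2$, in \cite{Du} for $N=3$, in \cite{BGHN,BN} for large $r$, and by Malara \cite{Ma} for all $N$ and $r$. For points in arbitrary position, the closest work is that of Bisui, H\`a and Mahato \cite{BHM}. They strengthen the uniform containment for homogeneous radical ideals in characteristic zero and obtain \eqref{e:HH} in big height two, hence for reduced points in the plane.

We study points in arbitrary position in every dimension. Our main result establishes \eqref{e:HH} outside a finite range of degrees that does not depend on $Z$.

\begin{Theorem}\label{T:t1}
For all $N\geq2$ and $r\geq1$ there is an integer $d_0=d_0(N,r)$ such that the following hold for the ideal $I$ of every fat point scheme in $\PP^N$.

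(i) Every form $f\in I^{(Nr)}$ with $\deg f\geq rd_0$ belongs to $M^{r(N-1)}I^r$.

(ii) If $\alpha(I)\geq d_0$, then $I^{(Nr)}\subset M^{r(N-1)}I^r$.
\end{Theorem}

For a fixed $Z$ the containment in large degree is elementary, so the content of the theorem is the uniformity of $d_0$. The usual way to prove \eqref{e:HH} is to bound $\alpha(I^{(Nr)})$ from below in terms of the regularity of $I$ (see \cite[Section 3]{Ma}). That criterion fails once enough of the points are collinear. The hypothesis of $(ii)$, in contrast, persists when arbitrary points are added to $Z$.

The same method applies to the question \eqref{e:HD}.

\begin{Theorem}\label{T:t2}
For all $N\geq2$ and $r,m\geq1$ there is an integer $d_1=d_1(N,r,m)$ such that the following holds for the ideal $I$ of every finite subset of $\PP^N$. Every form $f\in I^{(r(m+N-1))}$ with $\deg f\geq rd_1$ belongs to $M^{r(N-1)}(I^{(m)})^r$. In particular, \eqref{e:HD} holds if $\alpha(I^{(m)})\geq d_1$.
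\end{Theorem}

In dimension three, restriction to a general plane gives an explicit bound.

\begin{Theorem}\label{T:t3}
For $N=3$, Theorem \ref{T:t1} holds with $d_0=2(r+1)(r^2+r+1)$.
\end{Theorem}

These theorems say nothing about forms of low degree, so we do not decide \eqref{e:HH} for all $Z$ and $r$ at once. What we can prove with no restriction on the degree is the following.

\begin{Theorem}\label{T:t4}
Let $I$ be the ideal of a fat point scheme in $\PP^N$ and let $r\geq1$.

(i) If $N\geq2$, then $I^{(Nr)}\subset M^rI^r$.

(ii) If $N\geq3$, then $I^{(Nr)}\subset M^{e}I^r$, where $e=2r+1-\lceil 2r/N\rceil$.
\end{Theorem}

Assertion $(i)$ is \eqref{e:HH} for fat points in the plane. For reduced schemes it should be compared with \cite{BHM}, where the planar case was first proved, and we make no claim of novelty for it there. Assertion $(ii)$ raises the exponent from $r$ to more than $(2-2/N)r$.

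Our argument loosely resembles one in the work of Coman and Heffers on Lelong numbers \cite[Theorem 3.2, Lemma 5.2]{CH}. They remove from a current the part carried by a hypersurface, using Siu's decomposition. They then restrict the remainder to that hypersurface, where its mass is known, and obtain estimates with a linear loss. We consider $T=\frac1r[f=0]$ and the exceptional divisor over a point of $Z$. At a point of critical multiplicity the analogous restriction is the tangent cone of $T$, whose mass does not depend on $\deg f$. Tangent cones thus move in a bounded family. Consequently $T$ can be scaled down by a fixed factor without losing information at the points of $Z$, and in large degree this saves the required $N-1$ units.

Several ingredients are borrowed. Subadditivity was applied to symbolic powers in \cite{ELS}, and vanishing theorems to interpolation in \cite{EV}. The comparison of a germ with its truncation goes back to \cite{DK}. Isolating points by a small perturbation is the standard tie-breaking argument.

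Section \ref{S:prelim} collects the facts on multiplier ideals that we use. Section \ref{S:tools} contains a regularity criterion, Proposition \ref{P:reg}, and the uniform local statement, Theorem \ref{T:gap}. The four theorems are proved in Section \ref{S:proofs}, which ends with examples. Section \ref{S:cur} gives an application to upper level sets of Lelong numbers.

\section{Preliminaries}\label{S:prelim}

We identify an effective $\mathbb Q$-divisor $T$ on $\PP^N$ with its current of integration. Its mass $\|T\|$ is its degree, and its Lelong number $\nu(T,x)\leq\|T\|$ is its multiplicity at $x$. Let $\cJ(T)$ be its multiplier ideal sheaf, and set
\[J(T)=\bigoplus_{j\geq0}H^0\big(\PP^N,\cJ(T)(j)\big)\subset R\,.\]
We denote by $\cI_Z$ the ideal sheaf of $Z$, by $\mm_p$ the maximal ideal at $p$, and by $I_{\langle k\rangle}$ the ideal generated by the forms of degree at most $k$ in $I$.

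The following properties can be found in \cite[Chapter 9]{La}.

\smallskip
(M1) (Nadel vanishing) $H^i(\PP^N,\cJ(T)(j))=0$ if $i\geq1$ and $j>\|T\|-N-1$.

\smallskip
(M2) If $V$ is an irreducible subvariety of codimension $c$ and $\nu(T,x)\geq c+m-1$ on $V$, then $\cJ(T)$ vanishes to order at least $m$ along $V$.

\smallskip
(M3) Let $\mathcal L$ be a linear system with base locus $B$, and let $c\geq0$ be rational. If $n>c$ and $G_1,\ldots,G_n\in\mathcal L$ are general, then $G=\frac cn(G_1+\ldots+G_n)$ satisfies $\cJ(T+G)=\cJ(T)$ on $\PP^N\setminus B$. We call $G$ a \emph{general divisor of weight $c$ in $\mathcal L$}.

\smallskip
(M4) If $H$ is a general hyperplane, then $\cJ(T|_H)=\cJ(T)\cdot\cO_H$.

\smallskip
(M5) $J(T+[g=0])=g\,J(T)$ for every nonzero form $g$.

\smallskip
We also need Takagi's summation formula \cite{Ta}: for nonzero ideals $\mathfrak a,\mathfrak b$ on a smooth complex variety and $c>0$,
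\begin{equation}\label{e:sum}
\cJ\big((\mathfrak a+\mathfrak b)^c\big)=\sum_{u+v=c,\ u,v\geq0}\cJ(\mathfrak a^u\,\mathfrak b^v)\,.
\end{equation}

An ideal sheaf $\cI$ is \emph{$k$-regular} if $H^i(\cI(k-i))=0$ for all $i\geq1$. By Mumford's theorem, $\bigoplus_jH^0(\cI(j))$ is then generated in degrees at most $k$.

\begin{Lemma}\label{L:basic}
Let $T$ be an effective $\mathbb Q$-divisor on $\PP^N$ and let $k\geq0$ be an integer.

(i) If $\|T\|<k+1$, then $\cJ(T)$ is $k$-regular. The same is true if $\|T\|<k+2$ and all coefficients of $T$ are less than $1$.

(ii) If $T=\frac1r[f=0]$ for a nonconstant form $f$, then $f\in J(T)^r$. If moreover $J(T)\subset I_{\langle k\rangle}$ and $rk\leq\deg f$, then $f\in M^{\deg f-rk}I^r$.
\end{Lemma}

\begin{proof}
$(i)$ The first statement follows from (M1). In the second, (M1) gives the required vanishing for $1\leq i\leq N-1$. The zero set of $\cJ(T)$ has codimension at least two, so $H^N(\cJ(T)(k-N))=H^N(\cO(k-N))=0$.

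$(ii)$ The multiplier ideal of $f^{1/r}$ on $\CC^{N+1}$ is homogeneous. Its associated sheaf is $\cJ(T)$, because $\CC^{N+1}\setminus\{0\}\to\PP^N$ is smooth. Hence it is contained in $J(T)$. By subadditivity \cite{DEL}, $f\in\cJ(f)\subset\cJ(f^{1/r})^r\subset J(T)^r$. If $J(T)\subset I_{\langle k\rangle}$, then $f$ is a sum of products $hg_1\cdots g_r$ of forms, with $g_j\in I$ and $\deg g_j\leq k$. Each nonzero coefficient $h$ has degree at least $\deg f-rk$.
\end{proof}

\section{Multiplier ideals near a finite set}\label{S:tools}

Fix $Z=m_1p_1+\ldots+m_sp_s$ and $I=I(Z)$. We first give a criterion for $J(T)$ to lie in the ideal generated by the forms of low degree in $I$.

\begin{Proposition}\label{P:reg}
Let $T$ be an effective $\mathbb Q$-divisor with $\nu(T,p_i)\geq m_i+N-1$ for all $i$. Let $0<\lambda\leq1$ be a rational number such that $\cJ(\lambda T)$ is $k$-regular. Assume that there are an effective $\mathbb Q$-divisor $T'$ and a coherent ideal sheaf $\cA$ such that:

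(a) $\|T'\|<k+N$ and $\cJ(T')\subset\cI_Z$;

(b) $\cJ(T')\subset\cA\subset\cJ(\lambda T)$, and $\cA/\cJ(T')$ has finite support;

(c) $\cJ(\lambda T)\subset\cA+\cI_Z$.

\noindent Then $J(T)\subset I_{\langle k\rangle}$.
\end{Proposition}

\begin{proof}
Set $\cI=\cJ(\lambda T)\cap\cI_Z$. By (M2), $\cJ(T)\subset\cI\subset\cI_Z$, so it suffices to show that $\cI$ is $k$-regular. The sheaf $\mathcal Q=\cJ(\lambda T)/\cI$ has finite support and $\cJ(\lambda T)$ is $k$-regular. We are therefore reduced to proving that
\begin{equation}\label{e:onto}
H^0\big(\cJ(\lambda T)(k-1)\big)\longrightarrow H^0\big(\mathcal Q(k-1)\big)
\end{equation}
is surjective.

By $(a)$ and $(b)$, the inclusion $\cA\subset\cJ(\lambda T)$ induces a map $\cA/\cJ(T')\to\mathcal Q$. It is surjective by $(c)$. Both sheaves have finite support, so it is surjective on global sections after any twist. By $(a)$ and (M1) we have $H^1(\cJ(T')(k-1))=0$. Hence $H^0(\cA(k-1))$ maps onto $H^0\big((\cA/\cJ(T'))(k-1)\big)$, and \eqref{e:onto} is surjective.
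\end{proof}

Points of multiplicity at least two are harmless in \eqref{e:HH}, since
\begin{equation}\label{e:fat}
\lambda Nm\geq m+N-1\quad\text{ if }\;m\geq2\;\text{ and }\;\lambda\geq\frac{N+1}{2N}\,.
\end{equation}
This leads to a convenient special case of the proposition.

\begin{Corollary}\label{C:iso}
Assume that $\nu(T,p_i)\geq Nm_i$ for all $i$, that $\lambda\in[\frac{N+1}{2N},1]$ is rational, and that $\cJ(\lambda T)$ is $k$-regular. Let $S$ be the set of those $p_i$ that are not zeros of $\cJ(\lambda T)$. Suppose that there is a $\mathbb Q$-divisor $T'\geq\lambda T$ with $\|T'\|<k+N$ such that every $p\in S$ satisfies $\nu(T',p)\geq N$ and is an isolated zero of $\cJ(T')$. Then $J(T)\subset I_{\langle k\rangle}$.
\end{Corollary}

\begin{proof}
By \eqref{e:fat} and (M2), we have $m_i=1$ if $p_i\in S$, and $\cJ(\lambda T)_{p_i}\subset\mm_{p_i}^{m_i}$ if $p_i\notin S$. Thus $\cJ(T')\subset\cI_Z$. Let $\cA$ be the sheaf that equals $\cO$ near $S$ and $\cJ(T')$ off $S$. Then Proposition \ref{P:reg} applies.
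\end{proof}

The next result is the source of the uniformity in Theorems \ref{T:t1} and \ref{T:t2}. It says that modulo $\mm^m$ the multiplier ideals of $f$ do not jump in a fixed interval below $1/r$. Here $\mm$ is the maximal ideal of $0\in\CC^N$, and all ideals are taken in the local ring at $0$.

\begin{Theorem}\label{T:gap}
For all $N\geq2$ and $r,m\geq1$ there is a rational number $\eta=\eta(N,r,m)\in(0,\frac14]$ with the following property. If $f$ is a nonzero polynomial on $\CC^N$ with $\ord_0f\geq r(m+N-1)$, then
\begin{equation}\label{e:gap}
\cJ\big(f^{(1-\eta)/r}\big)\subset\cJ\big(f^{\mu/r}\big)+\mm^m\quad\text{ for all }\,0<\mu<1\,.
\end{equation}
\end{Theorem}

\begin{proof}
Put $n=r(m+N-1)$ and $\theta(\lambda)=\big(1-(1-\lambda)(n+1)\big)/r$.

\medskip
{\em Step 1.} Let $g,h\in\mm^n$ be nonzero with $g-h\in\mm^{n+1}$, and let $\frac n{n+1}<\lambda<1$. We claim that
\begin{equation}\label{e:cmp}
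\cJ\big(g^{\lambda/r}\big)\subset\cJ\big(h^{\theta(\lambda)}\big)+\mm^m\,.
\end{equation}
Since $g\in(h)+\mm^{n+1}$, formula \eqref{e:sum} shows that the left side lies in the sum of the ideals
\[\mathfrak c_{u,v}=\cJ\big(h^u\,\mm^{(n+1)v}\big)\,,\qquad u+v=\lambda/r\,.\]
The exceptional divisor of the blow-up of $0$ has log discrepancy $N$. Hence every $w\in\mathfrak c_{u,v}$ satisfies
\[\ord_0w+N>nu+(n+1)v=\lambda n/r+v\,.\]
If $v\geq(1-\lambda)n/r$, this gives $\ord_0w>m-1$, so $\mathfrak c_{u,v}\subset\mm^m$. Otherwise $u>\lambda/r-(1-\lambda)n/r=\theta(\lambda)$, and $\mathfrak c_{u,v}\subset\cJ(h^u)\subset\cJ(h^{\theta(\lambda)})$. This proves \eqref{e:cmp}.

\medskip
{\em Step 2.} The nonzero forms $h$ of degree $n$ on $\CC^N$ are parametrized by a variety. By resolution of singularities, generic smoothness and Noetherian induction, this variety has a finite stratification with a simultaneous log resolution over each stratum. Only finitely many integers occur as coefficients of the pull-back of $\operatorname{div}h$ to these resolutions. Let $\ell>r$ be a common multiple of these integers and of $r$. All jumping numbers of all such $h$ then lie in $\frac1\ell\mathbb Z$. Hence
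\begin{equation}\label{e:const}
\cJ(h^u)\ \text{ is independent of }\;u\in\Big[\frac1r-\frac1\ell\,,\frac1r\Big)\,.
\end{equation}
Define
\[\eta=\min\Big\{\frac r{\ell(n+1)}\,,\frac14\Big\}\,,\qquad\lambda=1-\eta\,.\]
Then $\lambda>\frac n{n+1}$ and $\theta(\lambda)\geq\frac1r-\frac1\ell$.

\medskip
{\em Step 3.} If $\ord_0f\geq n+1$, then $\frac\lambda r\ord_0f\geq m+N-1$. By (M2) the left side of \eqref{e:gap} lies in $\mm^m$.

Now assume that $\ord_0f=n$, and let $h$ be the initial form of $f$. Given $\mu<1$, choose $\lambda'\in[\lambda,1)$ with $\theta(\lambda')\geq\mu/r$. We apply \eqref{e:cmp} to the pair $(f,h)$, then \eqref{e:const}, and then \eqref{e:cmp} to the pair $(h,f)$:
\[\cJ\big(f^{\lambda/r}\big)\subset\cJ\big(h^{\theta(\lambda)}\big)+\mm^m=\cJ\big(h^{\lambda'/r}\big)+\mm^m\subset\cJ\big(f^{\theta(\lambda')}\big)+\mm^m\subset\cJ\big(f^{\mu/r}\big)+\mm^m\,.\qedhere\]
\end{proof}

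For Theorem \ref{T:t3} we need an explicit gap for log canonical thresholds of plane curves. It follows quickly from Varchenko's theorem, and we include the computation.

\begin{Lemma}\label{L:plane}
Let $\eta_r=1/\big((r+1)(r^2+r+1)\big)$. If $f$ is a nonzero germ at $0\in\CC^2$ and $\lct_0(f)<1/r$, then $\lct_0(f)\leq(1-\eta_r)/r$.
\end{Lemma}

\begin{proof}
For a system of local coordinates, let $(t,t)$ be the point where the diagonal meets the boundary of the Newton polygon of $f$. By Varchenko's theorem \cite[Theorem 6.40]{KSC}, $\lct_0(f)$ is the infimum of $1/t$ over all coordinate systems. So we may choose coordinates with $t>r$, and it suffices to show that
\[t\geq r+\frac1{(r+1)^2+1}=\frac r{1-\eta_r}\;.\]

This is clear if $t\geq r+1$. Otherwise $t$ is not an integer. Then $(t,t)$ is interior to a compact edge with endpoints $(r-a,r+b)$ and $(r+c,r-e)$, where $a,b,c,e$ are integers with $0\leq a,e\leq r$ and $b,c\geq1$. Thus
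\[t-r=\frac{u}{a+b+c+e}\;,\qquad u=bc-ae\geq1\,.\]
Since $b+c\leq bc+1$, the denominator is at most $u+(a+1)(e+1)\leq u+(r+1)^2$. The inequality follows.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

Throughout this section $f$ is a nonzero form in the relevant symbolic power, and
\[T=\frac1r\,[f=0]\,,\qquad d=\|T\|=\frac{\deg f}r\;.\]
We let $\mathcal L$ be the linear system of hypersurfaces of degree $s$ through $p_1,\ldots,p_s$. Its base locus is $\{p_1,\ldots,p_s\}$. For rational $\mu\in(0,1)$ we put
\[T_\mu=\mu T+G_\mu\,,\]
where $G_\mu$ is a general divisor of weight $(1-\mu)d$ in $\mathcal L$. Using $\nu(T,p_i)\leq d$ and (M3), we obtain
\begin{equation}\label{e:Tmu}
\nu(T_\mu,p_i)\geq\nu(T,p_i)\,,\qquad\cJ(T_\mu)=\cJ(\mu T)\ \text{ off }\{p_1,\ldots,p_s\}\,,\qquad\lim_{\mu\to1}\|T_\mu\|=d\,.
\end{equation}

\begin{proof}[Proof of Theorems \ref{T:t1} and \ref{T:t2}]
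For Theorem \ref{T:t1}, let $Z$ be the given scheme and let $\eta=\eta(N,r,1)$. For Theorem \ref{T:t2}, let $Z=m(p_1+\ldots+p_s)$, where the $p_i$ are the given points, and let $\eta=\eta(N,r,m)$. In both cases $\nu(T,p_i)\geq m_i+N-1$ for all $i$. We take $d_0$, respectively $d_1$, equal to $\lceil(N-1)/\eta\rceil$, and we assume that $d\geq(N-1)/\eta$. Set
\[\lambda=1-\eta\,,\qquad k=\lfloor d\rfloor-N+1\geq0\,.\]
Then $\lambda d\leq d-N+1<k+1$, so $\cJ(\lambda T)$ is $k$-regular by Lemma \ref{L:basic}.

Since $d<k+N$, we can fix $\mu\in[\lambda,1)$ with $\|T_\mu\|<k+N$. We check the hypotheses of Proposition \ref{P:reg} for $T'=T_\mu$ and $\cA=\cJ(\mu T)$. Conditions $(a)$ and $(b)$ follow from \eqref{e:Tmu} and (M2). Condition $(c)$ states that
\[\cJ(\lambda T)_{p_i}\subset\cJ(\mu T)_{p_i}+\mm_{p_i}^{m_i}\quad\text{ for all }i\,.\]
Theorem \ref{T:gap} gives this at every point in the setting of Theorem \ref{T:t2}, and at the points with $m_i=1$ in the setting of Theorem \ref{T:t1}. At the remaining points $m_i\geq2$ and $\nu(T,p_i)\geq Nm_i$. As $\lambda\geq\frac34\geq\frac{N+1}{2N}$, we get $\cJ(\lambda T)_{p_i}\subset\mm_{p_i}^{m_i}$ from \eqref{e:fat} and (M2).

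We conclude that $J(T)\subset I(Z)_{\langle k\rangle}$. Since $\deg f-rk\geq r(N-1)$, Lemma \ref{L:basic} yields $f\in M^{r(N-1)}I(Z)^r$.

Finally, whatever the degree of $f$, Lemma \ref{L:basic} and (M2) give $f\in J(T)^r\subset I(Z)^r$. Hence $d\geq\alpha(I(Z))$. This proves Theorem \ref{T:t1}$(ii)$ and the last assertion of Theorem \ref{T:t2}.
\end{proof}

\smallskip

\begin{proof}[Proof of Theorem \ref{T:t3}]
Assume that $d\geq2/\eta_r$, and set $\lambda=1-\eta_r\geq\frac56$ and $k=\lfloor d\rfloor-2$. As before, $\cJ(\lambda T)$ is $k$-regular, and we can fix $\mu\in[\lambda,1)$ with $\|T_\mu\|<k+3$. Let $Y_\lambda$ and $Y_\mu$ be the zero sets of $\cJ(\lambda T)$ and $\cJ(\mu T)$.

We claim that every positive dimensional irreducible component $V$ of $Y_\mu$ lies in $Y_\lambda$. If not, a general plane $H$ contains a point $x\in V\setminus Y_\lambda$. Applying (M4) to $\lambda T$ and $\mu T$, we find
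\[\frac{1-\eta_r}r<\lct_x(f|_H)\leq\frac\mu r<\frac1r\;.\]
This contradicts Lemma \ref{L:plane}.

The claim and \eqref{e:Tmu} show that every $p_i\notin Y_\lambda$ is an isolated zero of $\cJ(T_\mu)$. Corollary \ref{C:iso} with $T'=T_\mu$ gives $J(T)\subset I_{\langle k\rangle}$. We finish as in the previous proof.
\end{proof}

\smallskip

\begin{proof}[Proof of Theorem \ref{T:t4}]
Let $\delta=d-\lfloor d\rfloor$. We will show that
\begin{align}
J(T)&\subset I_{\langle\lfloor d\rfloor-1\rangle}\,,\label{e:one}\\
J(T)&\subset I_{\langle\lfloor d\rfloor-2\rangle}\quad\text{ if }N\geq3\text{ and }\delta\leq1-2/N\,.\label{e:two}
\end{align}
By Lemma \ref{L:basic}, \eqref{e:one} gives $f\in M^{r+r\delta}I^r$, which proves $(i)$. If $\delta>1-2/N$, then the integer $r\delta$ is at least $r+1-\lceil2r/N\rceil$, so $(ii)$ follows as well. If $\delta\leq1-2/N$, then \eqref{e:two} gives $f\in M^{2r}I^r\subset M^eI^r$.

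\medskip
{\em Step 1.} We reduce to the case where all coefficients of $T$ are less than $1$. Write $f=g^rf_1$, where every irreducible factor of $f_1$ has multiplicity less than $r$. Let $T_1=\frac1r[f_1=0]$, $b=\|T_1\|$ and $o_i=\ord_{p_i}g$. Then $d=\deg g+b$, and $J(T)=g\,J(T_1)$ by (M5).

Suppose that $o_i<m_i$ for some $i$, and let $Z_1=\sum\max\{m_i-o_i,0\}\,p_i$. We have $\nu(T_1,p_i)\geq N(m_i-o_i)$ and $g\,I(Z_1)\subset I$. So \eqref{e:one} and \eqref{e:two} for $(T_1,Z_1)$ imply them for $(T,Z)$.

Suppose instead that $o_i\geq m_i$ for all $i$, so that $g\in I$. It suffices to prove that $g\in I_{\langle\lfloor d\rfloor-N+1\rangle}$. This is clear if $b\geq N-1$. Otherwise let $j=N-1-\lfloor b\rfloor\geq1$. The integer $o_i$ is at least $Nm_i-b$, so
\[o_i\geq Nm_i-\lfloor b\rfloor\geq m_i+j\,.\]
Thus the partial derivatives of $g$ of order $j$ lie in $I$. They have degree $\lfloor d\rfloor-N+1$, and by Euler's formula $g$ lies in the ideal that they generate.

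\medskip
{\em Step 2.} From now on the coefficients of $T$ are less than $1$. Note that $d\geq\nu(T,p_1)\geq N$. By Lemma \ref{L:basic} the sheaf $\cJ(T)$ is $(\lfloor d\rfloor-1)$-regular, and it is contained in $\cI_Z$ by (M2). This proves \eqref{e:one}.

\medskip
{\em Step 3.} Assume that $N\geq3$ and $\delta\leq1-2/N$, and set $k=\lfloor d\rfloor-2$. We have
\[\Lambda:=\frac{k+2}d>\frac N{N+1}>\max\Big\{\frac{N-1}N\,,\frac{N+1}{2N}\Big\}\,.\]
Let $\lambda<\Lambda$ be rational and close to $\Lambda$. Then $\cJ(\lambda T)$ is $k$-regular by Lemma \ref{L:basic}. Let $S$ be as in Corollary \ref{C:iso}, and put
\[j=\Big\lceil\frac{r(N-1)}\lambda\Big\rceil-1\,,\quad\text{ so that }\quad j<\frac{r(N-1)}\lambda<rN\,.\]

Consider the linear system spanned by the partial derivatives of $f$ of order $j$. Its members have degree $rd-j$ and vanish to order at least $rN-j$ on $S$. Its base locus is $B=\{x:\ord_xf\geq j+1\}$. On $B$ we have $\nu(\lambda T,x)\geq N-1$. By (M2), the positive dimensional components of $B$ lie in the zero set of $\cJ(\lambda T)$, so they do not meet $S$.

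Let $G$ be a general divisor of weight $N(1-\lambda)/(rN-j)$ in this system, and set $T'=\lambda T+G$. Every $p\in S$ satisfies $\nu(T',p)\geq N$, and by (M3) it is an isolated zero of $\cJ(T')$. Since $d\geq N$, the function $a\mapsto(d-a)/(N-a)$ is nondecreasing for $a<N$. Hence
\[\|T'\|=\lambda d+N(1-\lambda)\,\frac{d-j/r}{N-j/r}\leq\lambda d+N(1-\lambda)\,\frac{\lambda d-N+1}{\lambda N-N+1}\;.\]
At $\lambda=\Lambda=1-\delta/d$ the right side equals
\[k+2+N\delta\,\frac{d-\delta-N+1}{d-N\delta}\;.\]
The last fraction lies in $(0,1)$, and $N\delta\leq N-2$ with $N-2>0$. So this number is less than $k+N$. By continuity $\|T'\|<k+N$ for $\lambda$ close to $\Lambda$, and Corollary \ref{C:iso} gives \eqref{e:two}.
\end{proof}

\smallskip

The next three examples show what can and cannot be improved.

\begin{Example}
The exponent $r(N-1)$ in Theorem \ref{T:t1} is optimal, even in arbitrarily large degree. Take general linear forms $l_1,\ldots,l_n$, where $n\geq N$, and let $Z$ be the set of points at which $N$ of them vanish. Then $\alpha(I)=n-N+1$ (see \cite{GHM}). The form $(l_1\cdots l_n)^r$ lies in $I^{(Nr)}$ and has degree $r\alpha(I)+r(N-1)$. It therefore does not lie in $M^{r(N-1)+1}I^r$.
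\end{Example}

\begin{Example}
The germ $x^{r+1}+y^{r^2+r+1}$ has log canonical threshold
\[\frac1{r+1}+\frac1{r^2+r+1}=\frac{1-\eta_r}r\;.\]
So Lemma \ref{L:plane} is sharp, and the gap in it must shrink as $r$ grows.
\end{Example}

\begin{Example}
The value $1-2/N$ in \eqref{e:two} is the limit of our argument. Let $N\geq3$ and $k\geq N$, and let $Z$ consist of $k+1$ points on a line $L$. Choose general hyperplanes $A_1,\ldots,A_N$ containing $L$, and a general hyperplane $H_i$ through each $p_i$. Set
\[\varepsilon=\frac{(N-1)(N-2)}{Nk+2}\;,\qquad T=\frac{N-1+\varepsilon}N\,\sum_{j=1}^N[A_j]+(1-\varepsilon)\sum_{i=1}^{k+1}[H_i]\,.\]
Then $\nu(T,p_i)=N$ and $d=k+2+\delta$, where $\delta=(N-2)(k+2)/(Nk+2)$ decreases to $1-2/N$ as $k\to\infty$.

If $\lambda<(k+2)/d$, then $\lambda T$ has multiplicity less than $N-1$ along $L$ and less than $N$ at each $p_i$. Off $L$ it has normal crossings, with coefficients less than $1$. Hence $\cJ(\lambda T)$ is trivial, and $\cJ(\lambda T)\cap\cI_Z=\cI_Z$ is not $k$-regular. This is not a counterexample to \eqref{e:HH}, since $J(T)\subset I(L)$.
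\end{Example}

\section{Currents and hypersurfaces avoiding a point}\label{S:cur}

For a positive closed current $T$ of bidegree $(1,1)$ and mass $1$ on $\PP^N$, let $E_c^+(T)=\{x:\nu(T,x)>c\}$. Inequalities between initial degrees produce a hypersurface of low degree through such a set. A containment does more: the hypersurface can be chosen to avoid a given point. With $I^{(Nr)}\subset I^r$ the argument below works at the level $c=N/(k+1)$, and Theorem \ref{T:t4} lowers this level.

\begin{Theorem}\label{T:cur}
Let $N\geq3$, $k\geq1$ and $c=N/(k+3-2/N)$. If $\nu(T,q)=0$, then some form of degree $k$ vanishes on $E_c^+(T)$ and does not vanish at $q$.
\end{Theorem}

The algebraic input is the following consequence of Theorem \ref{T:t4}.

\begin{Lemma}\label{L:sep}
Let $N\geq3$ and let $I$ be the ideal of a nonempty finite subset of $\PP^N$. Assume that all forms of degree $k$ in $I$ vanish at $q$. If $f\in I^{(Nr)}$ is a form with $f(q)\neq0$, then $\deg f\geq r(k+3-2/N)$.
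\end{Lemma}

\begin{proof}
By Theorem \ref{T:t4}, $f$ is a sum of products $hg_1\cdots g_r$ of forms, with $g_j\in I$ and $\deg h\geq r(2-2/N)$. One of these products is nonzero at $q$. All of its factors $g_j$ have degree at least $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cur}]
Suppose that there is no such form. Choose a finite set $S\subset E_c^+(T)$ that imposes the same conditions on forms of degree $k$ as $E_c^+(T)$. Then $S\neq\emptyset$, and $I=I(S)$ satisfies the hypothesis of Lemma \ref{L:sep}. Let $c'>c$ be the minimum of $\nu(T,\cdot)$ on $S$.

We use the analytic multiplier ideals $\cJ(nT)$, $n\geq1$ (see \cite[Chapter 5]{De}). By Nadel's theorem $\cJ(nT)$ is $n$-regular, so $\cJ(nT)(n)$ is globally generated. By Skoda's estimates, $\cJ(nT)$ is trivial at $q$ and vanishes to order at least $nc'-N$ on $S$. For large $n$ we thus obtain a form $f\in I^{(Nr)}$ of degree $n$ with $f(q)\neq0$, where $r=\lfloor nc'/N\rfloor-1$. Lemma \ref{L:sep} gives $n\geq rN/c$. Dividing by $n$ and letting $n\to\infty$, we get $c\geq c'$, a contradiction.
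\end{proof}

\begin{thebibliography}{BGHN}

\bibitem[BGHN]{BGHN} S. Bisui, E. Grifo, H. T. H\`a and T. T. Nguyen, {\em Chudnovsky's conjecture and the stable Harbourne--Huneke containment}, Trans. Amer. Math. Soc. Ser. B {\bf 9} (2022), 371--394.

\bibitem[BHM]{BHM} S. Bisui, T. H. H\`a and D. Mahato, {\em Stable Harbourne conjecture and expected resurgence}, arXiv:2612.03012.

\bibitem[BN]{BN} S. Bisui and T. T. Nguyen, {\em Chudnovsky's conjecture and the stable Harbourne--Huneke containment for general points}, J. Algebra {\bf 649} (2024), 245--269.

\bibitem[CH]{CH} D. Coman and J. Heffers, {\em Lelong numbers of bidegree $(1,1)$ currents on multiprojective spaces}, arXiv:1901.11157.

\bibitem[De]{De} J.-P. Demailly, {\em Analytic Methods in Algebraic Geometry}, International Press, 2012.

\bibitem[DEL]{DEL} J.-P. Demailly, L. Ein and R. Lazarsfeld, {\em A subadditivity property of multiplier ideals}, Michigan Math. J. {\bf 48} (2000), 137--156.

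\bibitem[DK]{DK} J.-P. Demailly and J. Koll\'ar, {\em Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 34} (2001), 525--556.

\bibitem[Du]{Du} M. Dumnicki, {\em Symbolic powers of ideals of generic points in $\PP^3$}, J. Pure Appl. Algebra {\bf 216} (2012), 1410--1417.

\bibitem[ELS]{ELS} L. Ein, R. Lazarsfeld and K. E. Smith, {\em Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. {\bf 144} (2001), 241--252.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, {\em Sur une minoration du degr\'e d'hypersurfaces s'annulant en certains points}, Math. Ann. {\bf 263} (1983), 75--86.

\bibitem[GHM]{GHM} A. V. Geramita, B. Harbourne and J. Migliore, {\em Star configurations in $\PP^n$}, J. Algebra {\bf 376} (2013), 279--299.

\bibitem[HS]{HS} T. H. H\`a and A. Sivakumar, {\em Polynomial interpolation and the Waldschmidt constant of points in projective space}, arXiv:2608.16040.

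\bibitem[HH]{HH} B. Harbourne and C. Huneke, {\em Are symbolic powers highly evolved?}, J. Ramanujan Math. Soc. {\bf 28A} (2013), 247--266.

\bibitem[HoHu]{HoHu} M. Hochster and C. Huneke, {\em Comparison of symbolic and ordinary powers of ideals}, Invent. Math. {\bf 147} (2002), 349--369.

\bibitem[KSC]{KSC} J. Koll\'ar, K. E. Smith and A. Corti, {\em Rational and Nearly Rational Varieties}, Cambridge University Press, 2004.

\bibitem[La]{La} R. Lazarsfeld, {\em Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[Ma]{Ma} G. Malara, {\em From Demailly's inequality to Harbourne--Huneke containments for general points}, arXiv:2610.08335.

\bibitem[Ta]{Ta} S. Takagi, {\em Formulas for multiplier ideals on singular varieties}, Amer. J. Math. {\bf 128} (2006), 1345--1362.

\end{thebibliography}

\end{document}
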